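\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz,url}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\cl}{cl}

\newenvironment{txteq}
  {\begin{equation}\begin{minipage}[c]{0.85\textwidth}\em}
  {\end{minipage}\end{equation}\ignorespacesafterend}

\title{Matroid intersection fails in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the matroid intersection theorem fails for countable tame
matroids, even for planar ones. This disproves the packing/covering
conjecture of Bowler and Carmesin for tame matroids, to which the recent
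counterexample for arbitrary matroids does not apply.

Our example is explicit. It comes from the topological circles in a subset
of the plane that consists of two infinite trees, glued together at
countably many of their ends. Its circuits and cocircuits divide a common
boundary between them, as they do for the $\Psi$-trees of Diestel and Pott,
but here this boundary is an interval.

The same example disproves the conjecture of Bruhn and Wollan that Tutte's
linking theorem holds for all matroids. It also shows that a 3-connected
graphic matroid need not be a minor of a $\Psi$-matroid.
\end{abstract}

\section{Introduction}

The theorems of K\"onig and Menger, and the tree packing theorem, all follow
from the matroid intersection theorem of Edmonds~\cite{Edmonds}. This can be
stated without any counting:

\begin{theo}\label{finite}
Any two matroids $M_1,M_2$ on a finite set $E$ have a common independent set
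$I$ with a partition $I=I_1\cup I_2$ such that
$\cl_{M_1}(I_1)\cup\cl_{M_2}(I_2)=E$.
\end{theo}

Let us say that two matroids on the same set, finite or not, have the
\emph{intersection property} if they have such a set~$I$. Nash-Williams
conjectured this for finitary matroids~\cite{AZ}. Once infinite matroids had
been axiomatized with duality~\cite{axioms}, the question could be asked for
all of them. Bowler and Carmesin \cite[Proposition~3.6]{BCpc} showed that
$(M_1,M_2)$ has the intersection property if and only if $(M_1,M_2^*)$ has a
\emph{packing/covering partition}. For a pair $(N_1,N_2)$, this is a
partition $E=P\cup Q$ such that $N_1|P$ and $N_2|P$ have disjoint spanning
sets, while $Q$ is the union of an independent set of $N_1/P$ and one
of~$N_2/P$.

Jo\'o~\cite{Joo} proved that such partitions exist when $E$ is countable and
each of the matroids is the direct sum of a finitary and a cofinitary one.
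For arbitrary matroids they need not exist, as a recent preprint of
OpenAI~\cite{OpenAI} shows. The counterexample there is built from an
ultrafilter, by a recursion of length continuum, and its matroids are
\emph{wild}: they have a circuit that meets a cocircuit in an infinite set.%
\footnote{They are direct sums of copies of a uniform matroid in which all
bases and cobases are infinite. In this matroid every set is independent or
spanning, so it has bases $B,B'$ with $B\sm B'$ infinite. Now $B\sm B'$ lies
in each of the circuits $B+e$ and each of the cocircuits
$(B')^\complement+f$.}

The matroids that motivated the theory are \emph{tame}, that is, not wild,
and in \cite[Conjecture~1.2]{BCtrees} Bowler and Carmesin state their
conjecture for these: any two tame matroids on the same set should have a
packing/covering partition. Their test cases come from work of Diestel and
Pott~\cite{DP}. For a set $\Psi$ of ends of a graph, the \emph{$\Psi$-trees}
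of~\cite{DP} are its topological spanning trees in the space that contains
just the ends in~$\Psi$; their complements in a dual graph are the
$\Psi^\complement$-trees. If the graph is locally finite and $\Psi$ is
Borel, the $\Psi$-trees are the bases of a matroid, a
\emph{$\Psi$-matroid}~\cite{BCgames}. This is tame, because its circuits
accumulate only in~$\Psi$ and its cocircuits only in~$\Psi^\complement$. The
conjecture is proved in~\cite{BCtrees} for any two such matroids of a
locally finite graph that has a tree-decomposition into finite parts of
adhesion at most~2.

We shall disprove the conjecture for tame matroids, in a very restricted
subclass. A matroid is \emph{graphic}, or \emph{planar}, if it is tame and
all its finite minors are cycle matroids of graphs, or of planar graphs,
respectively \cite{BCgames,BCC}. We write $\kappa$ for the connectivity
function of Bruhn and Wollan~\cite{BW}, whose definition is recalled in
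Section~\ref{definitions}.

\begin{theo}\label{main}
There is a countable $3$-connected planar matroid~$M$, with disjoint sets
$S$ and $T$ of elements, such that the following assertions hold:
\begin{enumerate}[\rm (i)]
\item $M/S\backslash T$ and $M/T\backslash S$ do not have the intersection
property.
\item $\kappa_M(S,T)=\infty$, but $\kappa_N(S,T)$ is finite for every minor
$N$ of $M$ with ground set $S\cup T$.
\end{enumerate}
\end{theo}

One of the two matroids in a counterexample can even be chosen to be both
finitary and cofinitary:

\begin{cor}\label{maincor}
There are two planar matroids on a countable set that have neither a
packing/covering partition nor the intersection property. One of them is a
direct sum of circuits of size~$2$.
\end{cor}

Tutte's linking theorem~\cite{Tutte} says that in a finite matroid the value
of $\kappa(S,T)$ is always attained in some minor on $S\cup T$. Bruhn and
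Wollan~\cite{BW} proved this for finitary and for cofinitary matroids, and
conjectured it for all matroids. Theorem~\ref{main}\,(ii) disproves their
conjecture. We shall also see that $M$ is not a minor of any $\Psi$-matroid,
which answers the question \cite[Problem~3.2]{problems} of whether every
3-connected graphic matroid is such a minor. In particular, our example does
not decide the packing/covering conjecture for pairs of $\Psi$-matroids.
Nor does it bear on the conjecture for finitary matroids.

The idea is to keep from~\cite{DP} the principle that circuits and
cocircuits should use complementary parts of a boundary, but to replace the
totally disconnected space of ends with an interval. We let two trees
converge to this interval, one from each side, so that the gaps between the
branches of either tree are bridged by the other. No finite separation can
then cut across the interval. However, an arc that changes from one tree to
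the other has to contain a ray in each, and it thereby blocks all but
finitely many of any disjoint arcs that try to pass it. This is why
infinite linkages do not exist. It is also the reason why the circles in our
space form a matroid.

The use of two incompatible systems of intervals comes from the classical
`semicircle continuum', which is hereditarily locally connected but not
regular \cite[10.59]{Nadler}. Heine~\cite{Heine} found a graph-like space in
which Menger's theorem fails for infinitely many arcs; we need such a
failure in a space that also carries a matroid. The pair of minors in
Theorem~\ref{main}\,(i) is the one customarily used to derive Menger-type
theorems from matroid intersection, as in~\cite{ACF}.

The space is defined in Section~\ref{definitions} and studied in
Section~\ref{lemmas}. In Section~\ref{proof} we deduce Theorem~\ref{main},
the statement about $\Psi$-matroids, and Corollary~\ref{maincor}.

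\section{Definitions and basic facts}\label{definitions}

Matroids are those of~\cite{axioms}, and we shall use the closure axioms
given there. Let $\cl\colon 2^E\to 2^E$ be a map, and call $I\sub E$
\emph{independent} if $e\notin\cl(I-e)$ for all $e\in I$. Then $\cl$ is the
closure operator of a matroid with these independent sets if and only if it
is extensive, monotone and idempotent and satisfies the following two axioms:
\begin{itemize}
\item[(Ex)] If $e\in\cl(F+f)\sm\cl(F)$, then $f\in\cl(F+e)$.
\item[(IM)] Every independent subset of a set $F\sub E$ extends to a maximal
independent subset of~$F$.
\end{itemize}

Let $M$ be a matroid on~$E$. For $F\sub E$ we write $F^\complement:=E\sm F$.
The \emph{nullity} $\nu_M(F)\in\{0,1,\dots,\infty\}$ is the least number of
elements whose deletion makes $F$ independent. It equals $|F\sm B|$ for
every base $B$ of~$M|F$, all infinite values being read as~$\infty$. Hence
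\begin{equation}\label{nullity}
\nu_M(I\cup F)=\nu_{M/I}(F)\quad
\text{if $I$ is independent and disjoint from $F$.}
\end{equation}
Following~\cite{BW}, we put $\kappa_M(F):=\nu_M(B\cup B')$, where $B$ and
$B'$ are bases of $M|F$ and~$M|F^\complement$. For disjoint $S,T\sub E$ we
put
$$\kappa_M(S,T):=\min\,\{\,\kappa_M(F): S\sub F\sub T^\complement\,\}.$$
It is shown in~\cite{BW} that $\kappa_M(F)$ does not depend on the choice of
$B$ and~$B'$, that $\kappa_{M^*}=\kappa_M$, and that
$\kappa_N(S,T)\le\kappa_M(S,T)$ for every minor $N$ of $M$ whose ground set
contains $S\cup T$. The matroid $M$ is \emph{$3$-connected} if
$\kappa_M(F)\ge\min\{2,|F|,|F^\complement|\}$ for all $F\sub E$. Note that
the class of planar matroids is closed under minors, duals and direct sums.

We now define our space. Let $G^+$ be the rooted tree whose vertices of
\emph{level}~$n\ge0$ are the intervals $[\,j\,3^{-n},(j+1)3^{-n}\,]$ with
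$0\le j<3^n$. Every vertex $J$ of level $n\ge1$ is joined by an edge $e_J$
to its \emph{parent}, the vertex of level $n-1$ that contains it. Let $G^-$
be defined in the same way with 5 instead of~3, and let $G=(V,E)$ be the
disjoint union of these two trees. Every vertex of $G$ has degree at
least~3.

We draw $G$ in~$\R^2$ with straight edges, placing an interval with midpoint
$x$ and length $\ell$ at $(x,\ell)$ if it belongs to~$G^+$, and at
$(x,-\ell)$ if it belongs to~$G^-$ (Figure~\ref{picture}). Edges then meet
only in common endvertices, and we identify $G$ with this drawing. We
identify $\R$ with the \emph{axis} $\R\times\{0\}$. Let $\Psi$ be the set of
dyadic rationals in the open interval~$(0,1)$, and put
$$X:=G\cup\Psi\qquad\text{and}\qquad W:=V\cup\Psi,$$
both with the metric of the plane. Note that $W$ is countable.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=10,yscale=2]
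\draw[dotted,thick] (0,0)--(1,0);
\foreach \i in {0,1,2}{
  \draw (0.5,1)--({(\i+0.5)/3},{1/3});
  \foreach \j in {0,1,2}{
    \draw ({(\i+0.5)/3},{1/3})--({(3*\i+\j+0.5)/9},{1/9});
    \foreach \k in {0,1,2}{
      \draw ({(3*\i+\j+0.5)/9},{1/9})--({(9*\i+3*\j+\k+0.5)/27},{1/27});}}}
\foreach \i in {0,...,4}{
  \draw (0.5,-1)--({(\i+0.5)/5},{-1/5});
  \foreach \j in {0,...,4}{
    \draw ({(\i+0.5)/5},{-1/5})--({(5*\i+\j+0.5)/25},{-1/25});}}
\node at (0.2,0.75) {$G^+$};
\node at (0.2,-0.75) {$G^-$};
\node[left] at (0,0) {$0$};
\node[right] at (1,0) {$1$};
\end{tikzpicture}
\caption{The first levels of the two trees. Of the dotted interval, only the
points in $\Psi$ belong to~$X$.}\label{picture}
\end{figure}

The following two facts are clear from the drawing:
\begin{txteq}\label{small}
For every $\epsilon>0$, all but finitely many edges are shorter than
$\epsilon$ and lie within distance less than $\epsilon$ of the axis.
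\end{txteq}
\begin{txteq}\label{over}
The projection of an edge $e_J$ to the axis lies in the interior of the
parent of~$J$.
\end{txteq}

No point of $(0,1)$ is a multiple of both $3^{-m}$ and~$5^{-m}$. So the
interiors of the vertices of $G$ of level~$m$ cover~$(0,1)$. As $(0,1)$ is
connected, we obtain:
\begin{txteq}\label{chain}
Any two vertices of level $m$ are linked by a finite sequence of vertices of
level~$m$ in which the interiors of consecutive terms meet.
\end{txteq}

No $t\in\Psi$ is an endpoint of any of our intervals. The vertices
containing $t$ therefore form two rays, $R_t^+\sub G^+$ and $R_t^-\sub G^-$,
which start at the roots and converge to~$t$. We write $L_t$ for the edge
set of $R_t^+\cup R_t^-$. Thus $e_J\in L_t$ if and only if $t\in J$, and
$L_s\cap L_t$ is finite whenever $s\ne t$.

An \emph{arc} is a homeomorphic image of~$[0,1]$, and a \emph{circle} is one
of~$S^1$. The interiors of edges are open in~$X$. Hence an arc in $X$ that
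meets an edge either contains one of its endvertices or lies inside it. A
circle in~$X$, or an arc with both endpoints in~$W$, contains every edge
whose interior it meets. Since $W$ is countable, it is the closure of the
union of these edges.

For $F\sub E$, let $X[F]$ be the subspace of $X$ consisting of $W$ and the
edges in~$F$. Two points of $W$ are \emph{$F$-joined} if they lie in the
same path component of~$X[F]$. If they are distinct, then $X[F]$ contains an
arc between them. We put
$$\cl(F):=\{\,e\in E:\text{the endvertices of $e$ are $F$-joined}\,\}.$$
A set $F$ is independent with respect to this operator if and only if $X[F]$
contains no circle.

Finally, for $U\sub W$ let $\delta(U)$ be the set of edges with exactly one
endvertex in~$U$. If $U$ is \emph{clopen}, that is, open and closed in~$W$,
we call $\delta(U)$ a \emph{cut} of~$X$.

\section{Lemmas}\label{lemmas}

We first show that $\cl$ defines a tame matroid, and then look at the minors
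and the separations of this matroid. Our starting point is that $X$ is, in
the language of continuum theory, finitely Suslinian:

\begin{lem}\label{arcs}
For every $\eta>0$, every set of disjoint arcs in $X$ of diameter at
least~$\eta$ is finite.
\end{lem}

\begin{proof}
Suppose that $\cA$ is an infinite such set, and let $\epsilon:=\eta/8$. At
most two arcs from $\cA$ contain an endvertex of a given edge, and only
finitely many fit inside it. So every edge meets only finitely many of
them. By~\eqref{small}, we may therefore assume that they meet only edges
that are shorter than $\epsilon$ and lie within distance $\epsilon$ of the
axis. Removing a part of an edge at either end, we make all their endpoints
lie in~$W$. They still have diameter at least~$6\epsilon$, so their
projections to the axis are subintervals of $[0,1]$ of length at
least~$4\epsilon$. Passing to an infinite subset of~$\cA$, we may assume
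that all these projections contain some fixed interval $[a,b]$ with $a<b$.

Suppose first that no arc in $\cA$ has an inner point in $\Psi\cap(a,b)$.
Every arc in $\cA$ has a subarc between the lines $x=a$ and $x=b$ whose
interior lies strictly between these lines. This interior avoids the axis,
so it lies in $G^+$ or in~$G^-$, and it projects onto~$(a,b)$. Choose
$c,d\in(a,b)$ so that $c$ is an endpoint of a vertex of~$G^+$ and $d$ is an
endpoint of a vertex of~$G^-$. By~\eqref{over}, only finitely many edges of
$G^+$ meet the line $x=c$, and only finitely many edges of $G^-$ meet the
line $x=d$. Every arc in $\cA$ meets one of these edges, a contradiction.

So some $A\in\cA$ has an inner point in $\Psi\cap(a,b)$. The set of all such
inner points of $A$ is countable. It is also locally compact, being the
intersection of a closed and an open subset of~$A$. By Baire's theorem it
has an isolated point,~$t$ say. On the two sides of~$t$, then, $A$~has two
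disjoint open subarcs $A'$ and $A''$ that converge to $t$ and avoid the
axis. Each of them lies in one of the two trees.

Assume that $A'\sub G^+$, say; we show that $A'$ contains all but finitely
many vertices of~$R_t^+$. For such a vertex~$J$, let $G_J$ be the subtree of
$G^+$ spanned by the subintervals of~$J$. Since $t$ lies in the interior
of~$J$, it follows from~\eqref{over} that all the points of $G^+$ close
enough to~$t$ lie in~$G_J$. So $A'$ meets~$G_J$. If the level of $J$ is
large enough, $A'$ is not contained in~$G_J$. It then passes through~$J$,
which separates $G_J$ from the rest of the tree.

The same argument applies to $A''$ and to~$G^-$. As $A'$ and $A''$ are
disjoint, they must lie in different trees. Hence $A$ contains all but
finitely many points of
$$W_t:=V(R_t^+)\cup\{t\}\cup V(R_t^-).$$
Every other arc in $\cA$ meets the line $x=t$. It does so either in a point
of~$W$, which then lies in~$W_t$, or in an inner point of some edge~$e_J$.
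In the latter case it contains the parent of~$J$, which lies in $W_t$
by~\eqref{over}. So infinitely many disjoint arcs meet the finite set
$W_t\sm A$, a contradiction.
\end{proof}

The next two lemmas relate arcs to cuts. The first reflects the fact that
arcs accumulate on the axis only in~$\Psi$, and cuts only outside~$\Psi$.

\begin{lem}\label{cuts}
Let $U\sub W$ be clopen.
\begin{enumerate}[\rm (i)]
\item Every arc or circle in $X$ contains only finitely many edges
of~$\delta(U)$.
\item If $F\cap\delta(U)=\emptyset$, then no point of $U$ is $F$-joined to a
point of $W\sm U$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a point $t\in\Psi$, say with $t\in U$. As $U$ is open,
\eqref{small} implies that $t$ has a neighbourhood in $X$ which meets $W$
only in~$U$, and which meets only edges with both endvertices in~$U$. The
same holds with $W\sm U$ in place of~$U$. Every point of $X\sm\Psi$ has a
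neighbourhood that is covered by the finitely many edges containing this
point and meets no other edge.

Thus every point of $X$ has a neighbourhood that meets only finitely many
edges of~$\delta(U)$, and (i) follows by compactness. Moreover, the union of
$U$ and the edges of $F$ with both endvertices in $U$ is open in~$X[F]$, and
so is the corresponding set for $W\sm U$. These two sets partition~$X[F]$,
which proves~(ii).
\end{proof}

\begin{lem}\label{alternative}
Let $F\sub E$, and let $u,v\in V$ be vertices that are not $F$-joined. Then
there is a clopen set $U\sub W$ with $u\in U$ and $v\notin U$ such that
$F\cap\delta(U)=\emptyset$.
\end{lem}

\begin{proof}
We say that a point is $F$-joined to a set if it is $F$-joined to some
element of that set. Let us show the following:
\begin{txteq}\label{open}
If $Y$ is closed in $W$ and $w\in W$ is not $F$-joined to~$Y$, then $w$ has
a clopen neighbourhood in $W$ no point of which is $F$-joined to~$Y$.
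\end{txteq}
As $W$ is countable, there are arbitrarily small discs around $w$ whose
boundary avoids~$W$. So if \eqref{open} fails, there are points $w_k\in W$
that converge to $w$ and are all $F$-joined to~$Y$. Since $w\notin Y$, we
can choose $r>0$ so that the closed discs $D_n$ of radius $r/n$ around~$w$,
for $n\ge1$, avoid~$Y$.

If $w_k$ has distance less than $r/(2n)$ from~$w$, then its path component
in $X[F]\cap D_n$ contains an arc of diameter at least~$r/(2n)$: follow an
arc from $w_k$ to $Y$ until it first hits the boundary of~$D_n$. By
Lemma~\ref{arcs}, these points $w_k$ lie in only finitely many path
components of $X[F]\cap D_n$. We can therefore find infinite sets
$K_1\supseteq K_2\supseteq\dots$ of indices such that, for every~$n$, all
the $w_k$ with $k\in K_n$ lie in the same path component of $X[F]\cap D_n$.
Pick $k_n\in K_n$, and join $w_{k_n}$ to $w_{k_{n+1}}$ by a path in
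$X[F]\cap D_n$. These paths converge to~$w$, so together with $w$ they form
a path in $X[F]$ from $w_{k_1}$ to~$w$. Hence $w$ is $F$-joined to~$Y$. This
contradiction proves~\eqref{open}.

Now enumerate~$W$. We construct clopen sets $U_0\sub U_1\sub\dots$ and
$U'_0\sub U'_1\sub\dots$ such that no point of $U_n$ is $F$-joined
to~$U'_n$; in particular, $U_n\cap U'_n=\emptyset$. Vertices are isolated
in~$W$, so we can start with $U_0:=\{u\}$ and $U'_0:=\{v\}$. Given $U_n$
and~$U'_n$, consider the next point $w$ of~$W$. It cannot be $F$-joined to
both sets. If it is not $F$-joined to~$U'_n$, we add to $U_n$ the
neighbourhood of $w$ which \eqref{open} provides for $Y=U'_n$, and leave
$U'_n$ unchanged. Otherwise we do the same with the two sets interchanged.

The sets $U:=\bigcup_n U_n$ and $\bigcup_n U'_n$ are open and
partition~$W$, and no edge of $F$ runs between them.
\end{proof}

By Lemmas \ref{cuts}\,(ii) and~\ref{alternative}, our operator $\cl$ has a
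dual description:
\begin{txteq}\label{dual}
An edge $e$ lies in $\cl(F)$ if and only if $F$ meets every cut of $X$ that
contains~$e$.
\end{txteq}
The next lemma could now be deduced from the axioms for countable tame
matroids given by Bowler and Carmesin~\cite{BCgames}. We include a direct
proof, which follows their method.

\begin{lem}\label{matroid}
The map $\cl$ is the closure operator of a tame matroid on~$E$, whose
circuits are the edge sets of the circles in~$X$.
\end{lem}

\begin{proof}
Clearly, $\cl$ is extensive and monotone. By~\eqref{dual}, every cut that
avoids $F$ also avoids~$\cl(F)$, so $\cl$ is idempotent. If
$e\in\cl(F+f)\sm\cl(F)$, then some arc in $X[F+f]$ between the endvertices
of $e$ contains~$f$. The rest of this arc joins the endvertices of $f$ to
those of $e$ in~$X[F]$. This proves~(Ex).

To prove (IM), let $I$ be an independent subset of $F=\{e_0,e_1,\dots\}$. We
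construct sets $I=I_0\sub I_1\sub\dots$ and $F=F_0\supseteq F_1\supseteq
\dots$ such that, for all~$n$, the set $I_n$ is independent,
$I_n\sub F_n$ and $F\sub\cl(F_n)$, and
\begin{equation}\label{step}
e_n\in\cl(I_{n+1}),\qquad\text{and}\qquad
e_n\notin\cl(F_{n+1}-e_n)\ \text{ if }\ e_n\in I_{n+1}.
\end{equation}

Let $I_n$ and $F_n$ be given, and write $e:=e_n$. Let $A\sub F_n$ be the
edge set of an arc between the endvertices of~$e$. Consider the sets
$A'\sub A$ with $e\in\cl(I_n\cup A')$. By~\eqref{dual}, these are the
subsets of $A$ that meet every cut containing $e$ and avoiding~$I_n$. As
every cut has finite intersection with~$A$, the intersection of a chain of
such sets is again such a set. So we can choose $A'$ minimal, and we put
$I_{n+1}:=I_n\cup A'$. Any circle in $X[I_{n+1}]$ would contain an edge
$f\in A'\sm I_n$. Then $f$, and hence~$e$, would lie in $\cl(I_{n+1}-f)$,
contrary to the minimality of~$A'$. So $I_{n+1}$ is independent.

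If $e\notin I_{n+1}$, let $F_{n+1}:=F_n$. Otherwise there is a cut $D$ with
$D\cap I_{n+1}=\{e\}$, by~\eqref{dual}. Consider the sets $D'\sub D-e$ that
contain an edge from every arc in $X[F_n-e]$ between the endvertices of~$e$.
One of them is $D-e$. As every arc has only finitely many edges in~$D$, we
can again choose $D'$ minimal. Put $F_{n+1}:=F_n\sm D'$. Then
$I_{n+1}\sub F_{n+1}$, and \eqref{step} holds. For every $d\in D'$ we have
$e\in\cl(F_{n+1}-e+d)$ by minimality, and hence $d\in\cl(F_{n+1})$ by~(Ex).
So $F\sub\cl(F_{n+1})$, which completes the construction.

The set $B:=\bigcup_n I_n$ lies in every~$F_n$, and $F\sub\cl(B)$. If
$e_n\in B$, then already $e_n\in I_{n+1}$, because $e_n\in\cl(I_{n+1})$ and
all the $I_m$ are independent. Hence $e_n\notin\cl(B-e_n)$, by~\eqref{step}.
So $B$ is a maximal independent subset of~$F$.

We thus have a matroid. Its circuits are the edge sets of circles, since
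circles are determined by their edges and no circle contains another. If $e$
lies in a cocircuit~$D$, then $e\notin\cl(D^\complement)$, so
by~\eqref{dual} there is a cut $D'$ with $e\in D'\sub D$. The complement of
$D'$ is not spanning either, so $D'=D$. Hence all cocircuits are cuts, and
the matroid is tame by Lemma~\ref{cuts}\,(i).
\end{proof}

From now on, $M$ denotes the matroid of Lemma~\ref{matroid}. Some of its
minors are cycle matroids of ordinary graphs. Given disjoint sets
$C,F\sub E$, let $H(C,F)$ be the multigraph with edge set $F$ whose vertices
are the path components of $X[C]$ that contain an endvertex of an edge
in~$F$. An edge is incident with the components that contain its
endvertices.

\begin{lem}\label{minors}
Let $C,F\sub E$ be disjoint.
\begin{enumerate}[\rm (i)]
\item If every arc in $X$ contains only finitely many edges of~$F$, then
$(M/C)|F$ is the finite-cycle matroid of $H(C,F)$.
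\item If $F$ is finite, then $H(C,F)$ is planar.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A set $F'\sub F$ spans an edge $e\in F$ in $M/C$ if and only if
$X[C\cup F']$ contains an arc between the endvertices of~$e$. Such an arc
consists of finitely many edges of $F'$ and paths in~$X[C]$. So it exists if
and only if $F'$ contains the edges of a walk in $H(C,F)$ between the
endvertices of~$e$.

(ii) In each vertex of~$H(C,F)$, which is a path-connected subset of the
plane, connect the finitely many endvertices of edges in $F$ by a finite
topological tree, adding one arc at a time. These trees and the edges in $F$
form a finite graph embedded in the plane. Contracting the trees
gives~$H(C,F)$.
\end{proof}

Next we show that $M$ has no separations of finite order other than the
obvious ones. This is where we need that the interval is connected.

\begin{lem}\label{connectivity}
If $E=E_1\cup E_2$ is a partition and $\kappa_M(E_1)$ is finite, then $E_1$
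or $E_2$ is finite.
\end{lem}

\begin{proof}
Let $\cZ$ be the $\mathbb{F}_2$-vector space of the finite subsets of $\Psi$
of even size, with symmetric difference as addition. For $\tau\in\cZ$ let
$L(\tau)$ be the symmetric difference of the sets $L_t$ with $t\in\tau$.
Then $L(\tau)$ contains all but finitely many edges of $L_t$ if $t\in\tau$,
and only finitely many otherwise. For $F\sub E$ consider the subspace
$$\cZ(F):=\{\,\tau\in\cZ : L(\tau)\sub F\,\}.$$
We first prove the following:
\begin{txteq}\label{dimension}
If $\sigma\sub\Psi$ is finite and $F\sub\bigcup_{t\in\sigma}L_t$, then
$\nu_M(F)=\dim\cZ(F)<\infty$.
\end{txteq}
The union of the arcs $R_t^+\cup\{t\}\cup R_t^-$ with $t\in\sigma$ is
homeomorphic to a finite graph. This consists of two finite trees and, for
each $t\in\sigma$, a `long' edge between them that passes through~$t$. An
element of its cycle space contains an even number of long edges, and is
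determined by these. So its cycle space consists of the sets $L(\tau)$ with
$\tau\sub\sigma$ of even size. Hence $F$ is independent if and only if
$\cZ(F)=0$. Deleting an edge from $F$ lowers the dimension of $\cZ(F)$ by at
most~1, and by exactly~1 if the edge lies in some $L(\tau)\sub F$. This
proves~\eqref{dimension}.

Let $k:=\kappa_M(E_1)$. Given a finite set $\sigma\sub\Psi$, put
$F:=\bigcup_{t\in\sigma}L_t$ and $F_i:=F\cap E_i$. We can make $F_1$ and
$F_2$ independent by deleting $\nu_M(F_1)+\nu_M(F_2)$ edges. What remains of
them extends to bases of $M|E_1$ and~$M|E_2$, so at most $k$ further
deletions make its union independent. By~\eqref{dimension},
$$\dim\cZ(F)\le\dim\cZ(F_1)+\dim\cZ(F_2)+k.$$
Now $\cZ(F_1)\cap\cZ(F_2)=0$, and $\cZ(F)$ contains all the even subsets
of~$\sigma$. As $\sigma$ was arbitrary, the space $\cZ(E_1)+\cZ(E_2)$ has
codimension at most $k$ in~$\cZ$.

Call $s,t\in\Psi$ \emph{equivalent} if $\{s\}\sd\{t\}$ lies in this space.
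There are at most $2^k$ equivalence classes. Let $\Psi'$ be the union of
those that are not singletons; this set is still dense in~$(0,1)$. If
$s\ne t$ are equivalent, then $\{s,t\}=\tau_1\sd\tau_2$ with
$\tau_i\in\cZ(E_i)$. The sets $\tau_1$ and $\tau_2$ are disjoint, because
$L(\tau_1)$ and $L(\tau_2)$ are. As they have even size, one of them is
empty, and so $L_s\sd L_t\sub E_i$ for some~$i$. This $i=:i(t)$ depends only
on~$t$, since $E_i$ contains all but finitely many edges of~$L_t$.

Choose $m\ge1$ so that every class in $\Psi'$ has two points at distance
greater than~$3^{-m}$. Let $J$ be a vertex of level at least~$m$, and let
$t\in J\cap\Psi'$. Then some $s\notin J$ is equivalent to~$t$, and hence
$$e_J\in L_t\sm L_s\sub E_{i(t)}.$$
In particular, $i(t)$ is constant on $J\cap\Psi'$. By \eqref{chain} and the
density of~$\Psi'$, it is constant on all of~$\Psi'$. So all the edges $e_J$
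with $J$ of level at least $m$ lie in the same~$E_i$.
\end{proof}

Our last lemma says that $\Psi$-matroids behave quite differently. It is not
needed for Theorem~\ref{main} or Corollary~\ref{maincor}.

We recall the definition from~\cite{BCgames}, which applies to any graph
$\Gamma$ with a set $\Phi$ of ends. Let $|\Gamma|_\Phi$ be the space formed
by $\Gamma$ and the ends in~$\Phi$, as in~\cite{DP}. The basic
neighbourhoods of a vertex are its $\epsilon$-balls. Those of an end
$\omega$ are given by the finite sets $Y$ of vertices: they consist of the
component of $\Gamma-Y$ in which $\omega$ lives, its ends in~$\Phi$, and the
inner points of the edges that leave it. A cut of $\Gamma$ is
\emph{$\Phi$-bounded} if its closure contains no end from~$\Phi$. Let
$\widetilde\Gamma_\Phi$ be the quotient of $|\Gamma|_\Phi$ in which vertices
and ends are identified whenever no $\Phi$-bounded cut separates them. For
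finitely separable graphs this is the space used in~\cite{DP}. A
\emph{$\Psi$-matroid} is a matroid whose circuits are the edge sets of the
circles in some~$\widetilde\Gamma_\Phi$, and whose cocircuits are the
minimal non-empty $\Phi$-bounded cuts.

Deleting the inner points of the edges of a $\Phi$-bounded cut splits
$\widetilde\Gamma_\Phi$ into two open sets, so no circuit meets such a cut
in exactly one edge. Hence every non-empty $\Phi$-bounded cut is
codependent.

\begin{lem}\label{psi}
Let $C$ be a circuit and $D$ a cocircuit of a $\Psi$-matroid~$N$. Then there
is a set $E_1$ with $\kappa_N(E_1)<\infty$ that avoids $D$ and contains all
but finitely many elements of~$C$.
\end{lem}

\begin{proof}
Let $N$ be given by $\Gamma$ and~$\Phi$. The midpoints of any infinitely
many edges of $C$ accumulate at some end in~$\Phi$. Indeed, otherwise they
would form a closed discrete set in~$|\Gamma|_\Phi$, and hence
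in~$\widetilde\Gamma_\Phi$, although they lie on a circle.

Suppose that $\Gamma$ contains infinitely many disjoint paths from the set
$V(C)$ of endvertices of $C$ to~$V(D)$. Choose edges of $C$ at their first
vertices, and an end $\omega\in\Phi$ at which these edges accumulate. As any
finite set of vertices meets only finitely many of the paths, every basic
neighbourhood of $\omega$ contains one of them. So $\omega$ lies in the
closure of~$D$, a contradiction.

Hence some finite set $Z$ of vertices separates $V(C)$ from~$V(D)$. Let
$V_1$ be the vertex set of the union of the components of $\Gamma-Z$ that
meet~$V(C)$. Let $E_1$ be the set of edges with an endvertex in~$V_1$, and
let $E_2$ be the set of all other edges. Then $E_1$ avoids~$D$. The edges in
$C\sm E_1$ have both endvertices in~$Z$, so they do not accumulate at any
end, and there are only finitely many of them.

Let $B_i$ be a base of $N^*|E_i$, for $i=1,2$. If
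$\kappa_N(E_1)=\kappa_{N^*}(E_1)$ is infinite, then $B_1\cup B_2$ contains
infinitely many cocircuits of~$N$. Two of these, with sides $U$ and $U'$
say, satisfy $U\cap Z=U'\cap Z$. Their symmetric difference is a non-empty
$\Phi$-bounded cut, whose side $U\sd U'$ avoids~$Z$. It is the disjoint
union of the cuts with sides $(U\sd U')\cap V_1$ and $(U\sd U')\sm V_1$,
which lie in $B_1$ and~$B_2$, respectively. One of these is non-empty and
hence codependent, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $S$ be the edge set of the ray in $G^+$ whose vertices are the intervals
$[0,3^{-n}]$ with $n\ge1$, and let $T$ be that of the ray whose vertices are
the intervals $[1-3^{-n},1]$ with $n\ge1$. Put $E_0:=E\sm(S\cup T)$, and
consider the matroids
$$M_1:=M/S\backslash T\qquad\text{and}\qquad M_2:=M/T\backslash S$$
on~$E_0$. We prove Theorem~\ref{main} in the following extended form.

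\begin{theo}\label{extended}
The matroid $M$ of the circles in $X$ has the following properties:
\begin{enumerate}[\rm (i)]
\item $M$ is planar and $3$-connected.
\item $\kappa_M(S,T)=\infty$, but $\kappa_N(S,T)$ is finite for every minor
$N$ of $M$ with ground set $S\cup T$.
\item $(M_1,M_2)$ does not have the intersection property, and
$(M_1,M_2^*)$ has no packing/covering partition.
\item $M$ is not isomorphic to a minor of a $\Psi$-matroid.
\end{enumerate}
\end{theo}

\begin{proof}
(i) By Lemmas \ref{matroid} and~\ref{minors}, $M$ is planar. By
Lemma~\ref{connectivity}, it remains to show that
$\kappa_M(F)\ge\min\{2,|F|\}$ for all finite $F\sub E$. Such a set $F$ is
independent, since $G$ is a forest. So by \eqref{nullity} and
Lemma~\ref{minors}, $\kappa_M(F)$ is the dimension of the cycle space of
$H:=H(F^\complement,F)$.

Contracting the components of $G-F$ turns $G^+$ and $G^-$ into two finite
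trees. As $G$ has minimum degree at least~3, all their vertices of degree at
most~2 come from infinite components. Let $m$ exceed the levels of all the
endvertices of edges in~$F$. Every infinite component of $G-F$ has a vertex
of level~$m$, and two such vertices whose interiors meet are
$F^\complement$-joined through a point of~$\Psi$. By~\eqref{chain}, all the
infinite components therefore belong to the same vertex of~$H$.

A tree with one edge has two vertices of degree at most~2, and any larger
finite tree has at least three. Identifying these creates one independent
cycle in the first case, and at least two in the second. Adding up over our
two trees, we obtain $\kappa_M(F)\ge\min\{2,|F|\}$.

(ii) As $S$ and $T$ are infinite, $\kappa_M(S,T)=\infty$ by
Lemma~\ref{connectivity}.

Now let $N=(M/C)|(S\cup T)$, where $C\sub E_0$. The two rays converge to the
points 0 and~1 of the axis, which do not lie in~$X$. So every arc in $X$
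contains only finitely many edges of $S\cup T$, and by Lemma~\ref{minors}
the matroid $N$ is the finite-cycle matroid of $H:=H(C,S\cup T)$.

Let $Z$ be the set of vertices of $H$ that are incident both with an edge in
$S$ and with an edge in~$T$. These are disjoint subsets of~$X$, each of
which contains an arc of diameter at least~$2/3$. By Lemma~\ref{arcs}, $Z$
is finite. Let $B_S$ and $B_T$ be bases of $N|S$ and~$N|T$; these are
forests in~$H$. Every cycle in $B_S\cup B_T$ contains a path in $B_S$
between two vertices of~$Z$. Only finitely many edges lie on such paths, and
deleting them makes $B_S\cup B_T$ independent. So $\kappa_N(S,T)$ is finite.

(iii) Suppose that $I=I_1\cup I_2$ witnesses the intersection property for
$(M_1,M_2)$. Since $S$ and $T$ are independent in~$M$, so are $S\cup I$ and
$T\cup I$. Every edge in $E_0\sm I$ lies in $\cl(S\cup I_1)$ or in
$\cl(T\cup I_2)$. We can therefore partition $E$ into sets $E_1$ and $E_2$
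such that $S\cup I_1$ is a base of $M|E_1$ and $T\cup I_2$ is a base
of~$M|E_2$. In $N:=(M/I)|(S\cup T)$, both $S$ and $T$ are independent.
Hence, by~\eqref{nullity},
$$\kappa_M(S,T)\le\kappa_M(E_1)=\nu_M(S\cup T\cup I)=\nu_N(S\cup T)
=\kappa_N(S,T).$$
This contradicts~(ii). The second assertion follows by
\cite[Proposition~3.6]{BCpc}, as quoted in the Introduction.

(iv) As $G$ is a forest, all the circuits of $M$ are infinite; let $C$ be
one, such as $L_s\sd L_t$ with $s\ne t$. The linking theorem holds for
cofinitary matroids~\cite{BW}, so by~(ii) $M$ also has an infinite
cocircuit~$D$. Suppose that $M$ is a minor of a $\Psi$-matroid~$N$. Then $C$
extends to a circuit of~$N$, and $D$ extends to a cocircuit of~$N$. Apply
Lemma~\ref{psi} to these, to obtain a set~$E_1$. Both $E\cap E_1$ and
$E\sm E_1$ are infinite, and $\kappa_M(E\cap E_1)\le\kappa_N(E_1)<\infty$.
This contradicts Lemma~\ref{connectivity}.
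\end{proof}

It remains to deduce the corollary. We use a standard reduction;
compare \cite{BCpc,Joo}.

\begin{proof}[Proof of Corollary~\ref{maincor}]
Let $N_1:=M_1\oplus M_2^*$, with ground set $E_0\times\{1,2\}$. Let $N_2$ be
the matroid on this set whose circuits are the \emph{pairs}
$\{e\}\times\{1,2\}$. Both matroids are planar. As $N_2^*=N_2$, it suffices
to show that $(N_1,N_2)$ has no packing/covering partition.

Suppose that $(P,Q)$ is one. Let $Y_1,Y_2$ be disjoint spanning sets of
$N_1|P$ and~$N_2|P$, and let $Q=Z_1\cup Z_2$ with $Z_i$ independent
in~$N_i/P$. Let $P_0$ be the set of those $e\in E_0$ whose pair lies in~$P$,
and put $P':=P_0\times\{1,2\}$.

Every pair that meets $P$ has an element in~$Y_2$. So $Y_1$ lies in $P'$ and
contains at most one element of each pair. As it spans~$N_1|P'$, it yields
disjoint spanning sets of $M_1|P_0$ and~$M_2^*|P_0$. Every pair that does
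not lie in $P$ meets $Q$ in a circuit of~$N_2/P$, so it has an element
in~$Z_1$. As $Z_1$ is independent in $N_1/P$, and hence in~$N_1/P'$, it
yields independent sets of $M_1/P_0$ and $M_2^*/P_0$ whose union is
$E_0\sm P_0$. So $(P_0,E_0\sm P_0)$ is a packing/covering partition for
$(M_1,M_2^*)$, contrary to Theorem~\ref{extended}\,(iii).
\end{proof}

\end{document}
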